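\documentclass[12pt]{amsart}
\usepackage[top=1in,bottom=1in,left=1.15in,right=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cW}{\mathsf{W}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\Rot}{\operatorname{Rot}}
\renewcommand{\arraystretch}{1.35}

\begin{document}

\title[Trees and Viro's $\mathfrak{gl}(1\vert 1)$-Alexander polynomial]{Spanning trees and Viro's $\mathfrak{gl}(1\vert 1)$-Alexander polynomial of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao proved that, for a positively colored framed trivalent graph in $S^3$, Viro's $\mathfrak{gl}(1\vert 1)$-Alexander polynomial equals the Alexander polynomial of Bao and Wu times an explicit factor. We give a short proof of this equality directly from the two state sums. Resolving the crossings and vertices of a diagram turns both into the same sum over plane trees.
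\end{abstract}

\maketitle

\section{Introduction}

Two familiar state sums compute the Alexander polynomial of a link. In Kauffman's \cite{K}, a state matches the crossings of a diagram with its regions. In the one coming from $\mathcal{U}_q(\mathfrak{gl}(1\vert 1))$, a state labels each arc as a boson or a fermion (see Kauffman and Saleur \cite{KS}).

Both extend to a framed trivalent graph $G\subset S^3$ with a coloring $c$. Viro \cite{V} extended the second and obtained an invariant $\underline{\Delta}(G,c)$. Bao and Wu \cite{BW} extended the first and obtained an invariant $\Delta_{(G,c)}(t)$, which normalizes an Alexander polynomial defined by a covering space of the complement of $G$. In this paper we give a new proof of the theorem of Bao \cite[Theorem 3.2]{B} that identifies the two. Write $\{k\}_q=q^k-q^{-k}$. A vertex $v$ is of \emph{even type} if two edges enter it and of \emph{odd type} if one does, and $c(v)$ is the total multiplicity entering $v$.

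\begin{maintheorem}[Bao]
Let $G\subset S^3$ be a framed oriented trivalent graph with vertex set $V$, having no source or sink. If the coloring $c$ has positive multiplicities and all weights equal to one, then
\[
\Delta_{(G,c)}(q^{-4})=\frac{\prod_{v\text{ even}}\{2c(v)\}_q}{(q^2-q^{-2})^{|V|-1}}\,\underline{\Delta}(G,c).
\]
\end{maintheorem}

The convention for the variable $t$ is discussed in Remark \ref{variable}.

The proof in \cite{B} verifies a list of MOY-type relations for $\underline{\Delta}(G,c)$. It then appeals to two theorems of \cite[Section 4]{BW}, which say that $\Delta_{(G,c)}(t)$ satisfies ten such relations and is determined by them. A second argument \cite[Section 4]{B} uses Fox calculus on a Heegaard diagram, and gives the equality for plane graphs and up to a unit. Bao and Wu have since proved a multi-variable version of the theorem \cite{BW3}.

Our proof compares the state sums directly. We resolve each crossing in three ways and each even vertex in two ways, with weights that add up to one. Viro's states count a resolution with $k$ cycles $(1-1)^k$ times (Section 2). Kauffman's states count a resolution once if it is a tree, and not at all otherwise (Section 3). Apart from the definitions of the two invariants, we use only Euler's formula, the duality of spanning trees in the plane, and the fact that a simple closed curve has rotation number $\pm1$. No MOY-type relations, characterization theorem or determinants are needed.

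Several ingredients are known in other settings. For plane graphs, the treatment of critical points in Section 2 is that of \cite[Section 4.1]{B}, and Kauffman states are matched with spanning trees in \cite{BW2, LW}. The latter idea goes back to \cite{K} and to Temperley's bijection \cite{KPW}. The rescaling in Section 2 is a colored form of the passage from the $R$-matrix to the Burau matrix \cite{KS}, whose entries can be read as transition probabilities \cite{LTW}. The cancellation of cycles is the one used in combinatorial proofs of the matrix-tree theorem \cite{Z}. What we add is a resolution of crossings that suits both state sums at once. It makes these planar arguments apply to every spatial graph, with the exact normalization.

\section{A tree expansion for Viro's $\mathfrak{gl}(1\vert 1)$-Alexander polynomial}

\subsection{The vertex state sum for $\underline{\Delta}(G,c)$}
Throughout, $G$ and $c$ are as in the theorem, and $\{k\}=\{k\}_q$. The \emph{color} of an edge is its multiplicity. At each vertex the incoming and outgoing colors have the same sum.

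Fix a diagram $D$ of $G$, with the framing recorded by half-twist symbols. Its \emph{nodes} are its vertices and double points, and they cut it into \emph{arcs}. After an isotopy we may assume that
\begin{itemize}
\item $D$ is connected as a subset of the plane and is in Morse position;
\item all arcs are directed upward near the nodes;
\item the leftmost point $\delta$ of $D$ lies inside an arc, which is directed upward there.
\end{itemize}
Let $m$ be the color at $\delta$. Let $f(D)$ be the sum of the colors at the positive half twists minus the sum at the negative ones. Replacing each edge of color $k$ by $k$ parallel strands gives a family of immersed closed curves. Let $\Rot(D)$ be their total rotation number, with clockwise counted as positive. It is the sum of the colors at the maxima of $D$ traversed rightward, minus the sum at the minima traversed rightward.

A \emph{state} labels each arc by $0$ (boson) or $1$ (fermion), the arc through $\delta$ being labeled $0$. Arcs labeled $1$ are called \emph{solid}. Viro's formula \cite[Section 6.4]{V} is
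\begin{equation}\label{viro}
\underline{\Delta}(G,c)=\frac{q^{-f(D)-2m}}{\{2m\}}\,Z(D),
\end{equation}
where $q^{-f(D)}$ accounts for the half twists, and $Z(D)$ is the sum over all states of the product of the Boltzmann weights at the critical points and nodes. We list these from \cite[Tables 1 and 2]{V}, specialized to our coloring. At a critical point of color $k$ they are
\[
\begin{array}{c|cccc}
\text{label}&\text{min., leftward}&\text{min., rightward}&\text{max., leftward}&\text{max., rightward}\\ \hline
0&1&q^{-2k}&1&q^{2k}\\
1&-q^{2k}&1&-q^{-2k}&1
\end{array}
\]
At a node, $i$ and $j$ always denote the colors of the left and right incoming arcs, or of the left and right outgoing arcs if the node is an odd vertex. We write the labels as (incoming)$\,\to\,$(outgoing), each from left to right. At a double point the weights are
\[
\begin{array}{c|cccccc}
&00\to00&10\to10&10\to01&01\to10&01\to01&11\to11\\ \hline
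\text{positive}&1&0&q^{-2j}&q^{-2i}&q^{-2j}\{2i\}&-q^{-2i-2j}\\
\text{negative}&1&-q^{2j}\{2j\}&q^{2j}&q^{2i}&0&-q^{2i+2j}
\end{array}
\]
and at odd and even vertices they are
\[
\begin{array}{ccc}
0\to00&1\to10&1\to01\\ \hline
\{2i+2j\}&q^{-2j}\{2i\}&\{2j\}
\end{array}
\qquad\qquad
\begin{array}{ccc}
00\to0&10\to1&01\to1\\ \hline
1&1&q^{2i}
\end{array}
\]
All other weights are zero.

\subsection{Resolutions of a diagram}
A \emph{junction} is a node with two incoming arcs, that is, a double point or an even vertex. It has a corner $\cS$ between the incoming arcs, and corners $\cW$ and $\cE$ on the left and right. A double point also has a corner $\cN$. We give the corners of a junction $p$ the following weights $w_p$:
\begin{equation}\label{w}
\begin{array}{c|cccc}
p&\cW&\cE&\cN&\cS\\ \hline
\text{positive}&1&q^{-4j}&-q^{-4j}&1\\
\text{negative}&q^{4i}&1&-q^{4i}&1\\
\text{even vertex}&q^{2i}\{2j\}/\{2i+2j\}&q^{-2j}\{2i\}/\{2i+2j\}&&1
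\end{array}
\end{equation}
Since
\begin{equation}\label{identity}
\{2i+2j\}=q^{2i}\{2j\}+q^{-2j}\{2i\}=q^{-2i}\{2j\}+q^{2j}\{2i\},
\end{equation}
every junction satisfies
\begin{equation}\label{one}
w_p(\cS)=1=\sum_{X\neq\cS}w_p(X).
\end{equation}

A \emph{resolution} $\rho$ chooses a corner $\rho(p)\ne\cS$ at every junction $p$. Its weight is $w(\rho)=\prod_p w_p(\rho(p))$. We form a directed plane graph $D_\rho$ by forgetting the over/under information, deleting a short open segment around $\delta$, and opening a passage from $\cS$ to $\rho(p)$ at each junction, as in Fig.~\ref{fig}:
\begin{itemize}
\item if $\rho(p)=\cW$ (resp.\ $\cE$), delete from the left (resp.\ right) incoming arc a short open segment ending at $p$;
\item if $\rho(p)=\cN$, replace $p$ by its oriented smoothing.
\end{itemize}
We call the deleted segments \emph{gates}. At each smoothing we also draw a horizontal gate joining the two strands. The ends of the gates count as vertices of $D_\rho$. Together, $D_\rho$ and the gates form a plane graph $\widehat D_\rho$ whose faces correspond to the regions of $D$. The two sides of the gate at $p$ are the corners $\cS$ and $\rho(p)$.

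\begin{figure}[ht]
\begin{tikzpicture}[thick,scale=0.85]
\begin{scope}
\draw (-1,-1)--(-0.6,-0.6); \draw[densely dashed] (-0.6,-0.6)--(0,0);
\draw[->] (1,-1)--(-1,1); \draw[->] (0,0)--(1,1);
\fill (0,0) circle (2pt); \fill (-0.6,-0.6) circle (2pt);
\node at (0,-1.5) {$\cW$};
\end{scope}
\begin{scope}[xshift=3cm]
\draw (1,-1)--(0.6,-0.6); \draw[densely dashed] (0.6,-0.6)--(0,0);
\draw[->] (-1,-1)--(1,1); \draw[->] (0,0)--(-1,1);
\fill (0,0) circle (2pt); \fill (0.6,-0.6) circle (2pt);
\node at (0,-1.5) {$\cE$};
\end{scope}
\begin{scope}[xshift=6cm]
\draw[->] (-1,-1)--(-0.4,0)--(-1,1); \draw[->] (1,-1)--(0.4,0)--(1,1);
\draw[densely dashed] (-0.4,0)--(0.4,0);
\fill (-0.4,0) circle (2pt); \fill (0.4,0) circle (2pt);
\node at (0,-1.5) {$\cN$};
\end{scope}
\begin{scope}[xshift=10.5cm]
\draw (-1,-1)--(-0.6,-0.6); \draw[densely dashed] (-0.6,-0.6)--(0,0);
\draw[->] (1,-1)--(0,0)--(0,1);
\fill (0,0) circle (2pt); \fill (-0.6,-0.6) circle (2pt);
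\node at (0,-1.5) {$\cW$};
\end{scope}
\begin{scope}[xshift=13.5cm]
\draw (1,-1)--(0.6,-0.6); \draw[densely dashed] (0.6,-0.6)--(0,0);
\draw[->] (-1,-1)--(0,0)--(0,1);
\fill (0,0) circle (2pt); \fill (0.6,-0.6) circle (2pt);
\node at (0,-1.5) {$\cE$};
\end{scope}
\end{tikzpicture}
\caption{The resolutions of a double point and of an even vertex. The gates are dashed and do not belong to $D_\rho$.}
\label{fig}
\end{figure}

Call the upper end of the gate at $\delta$ the \emph{root}. By construction,
\begin{itemize}
\item[$(*)$] no edge of $D_\rho$ enters the root, and exactly one enters each other vertex.
\end{itemize}
Hence the directed cycles of $D_\rho$ are pairwise disjoint simple closed curves. If there are none, then walking backward from any vertex leads to the root, and $D_\rho$ is a tree. Put
\[
T(D)=\sum_{\rho:\ D_\rho\text{ is a tree}}w(\rho).
\]

\subsection{The expansion of $Z(D)$}

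\begin{prop}\label{Z}
We have $\displaystyle Z(D)=q^{2\Rot(D)}\,T(D)\prod_{v\text{ odd}}\{2c(v)\}$.
\end{prop}

\begin{proof}
If no arc is solid, the critical points contribute $q^{2\Rot(D)}$. Making an arc of color $k$ solid multiplies this by $\pm q^{2k}$ at each of its minima and by $\pm q^{-2k}$ at each of its maxima, with the minus sign exactly at the leftward ones. The arc starts and ends upward, so it has as many minima as maxima. In any state the critical points therefore contribute $(-1)^{\ell}q^{2\Rot(D)}$, where $\ell$ is the number of leftward critical points on solid arcs.

Next we rescale the weights at the nodes. The colored diagram is a $1$-cycle, so it has a winding number around each region. This number is larger by $c(a)$ on the left of an arc $a$ than on its right. Let $n(a)$ be its value on the right, and put
\[
g(a)=q^{-2n(a)}\{2c(a)\}\neq0.
\]
Multiply the weight at each node by $g(a)$ for every solid arc $a$ entering it, and by $g(a)^{-1}$ for every solid arc $a$ leaving it. The product over all nodes is unchanged. Where the weight is nonzero, equally many solid arcs enter and leave, so only the ratios of the values of $g$ at the node matter. Up to a common factor these values are
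\begin{itemize}
\item $q^{-2j}\{2i\}$ and $\{2j\}$ on the left and right arcs of colors $i$ and $j$;
\item $q^{-2i}\{2j\}$ and $\{2i\}$ on the left and right arcs leaving a double point;
\item $\{2i+2j\}$ on the third arc at a vertex.
\end{itemize}
Thus all three weights at an odd vertex $v$ become $\{2c(v)\}$. The three weights at an even vertex $p$ become $1$, $w_p(\cE)$ and $w_p(\cW)$. At a double point we get
\[
\begin{array}{c|cccccc}
&00\to00&10\to10&10\to01&01\to10&01\to01&11\to11\\ \hline
\text{positive}&1&0&q^{-4j}&1&1-q^{-4j}&-q^{-4j}\\
\text{negative}&1&1-q^{4i}&1&q^{4i}&0&-q^{4i}\\ \hline
X&\cW,\cE,\cN&\cE,\cN&\cE&\cW&\cW,\cN&\cN
\end{array}
\]
By \eqref{w}, each entry is the sum of $w_p(X)$ over the corners $X$ listed below it. Comparing with Fig.~\ref{fig}, we find one rule for all junctions. The new weight is the sum of $w_p(X)$ over those local resolutions $X$ in which the solid arcs join up into disjoint directed paths running from bottom to top.

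Now expand the product over the junctions. This gives
\[
Z(D)=q^{2\Rot(D)}\prod_{v\text{ odd}}\{2c(v)\}\cdot\sum_\rho w(\rho)\sum_{\sigma}(-1)^{\ell(\sigma)},
\]
where $\sigma$ runs over the states whose solid arcs form a union of directed cycles of $D_\rho$. Each cycle has rotation number $\pm1$, and so has an odd number of leftward critical points. If $D_\rho$ has $k\geq1$ directed cycles, the inner sum is therefore $(1-1)^k=0$. If $D_\rho$ is a tree, it is $1$.
\end{proof}

\section{Comparison of $\Delta_{(G,c)}(t)$ with $\underline{\Delta}(G,c)$}

\subsection{The Kauffman state sum for $\Delta_{(G,c)}(t)$}
The covering space determines $\Delta_{(G,c)}(t)$ only up to a unit. The theorem concerns its normalization by the following state sum \cite[Sections 2.2 and 2.3, Definition 3.5]{BW}.

Let $D'$ be a connected diagram of $G$ with a base point $\delta$ on an arc of color $m$, such that the unbounded region lies on the right of this arc. The two regions next to $\delta$ are \emph{marked}. Draw a small circle around each vertex, and count the disk inside it as one more unmarked region. The \emph{crossings} are the double points and the points where an incoming edge meets a circle. A crossing on a circle has a corner $\cN$ in the disk, and corners $\cW$ and $\cE$ on the left and right of the edge.

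A \emph{Kauffman state} chooses a corner at every crossing, so that each unmarked region contains exactly one chosen corner and the marked regions contain none. Let $K(D')$ be the sum over all Kauffman states of the product of the following weights of the chosen corners:
\[
\begin{array}{l|cccc}
&\cW&\cE&\cN&\cS\\ \hline
\text{positive, over-strand of color }k&t^k&1&-t^k&1\\
\text{negative, over-strand of color }k&1&t^{-k}&-t^{-k}&1\\
\text{on a circle, edge of color }k&t^{k/2}&t^{-k/2}&t^{k/2}-t^{-k/2}&
\end{array}
\]
Then
\begin{equation}\label{bw}
\Delta_{(G,c)}(t)=\frac{t^{f(D')/4}\;t^{\Rot(D')/2}}{(t^{1/2}-t^{-1/2})^{|V|-1}}\cdot\frac{K(D')}{1-t^{-m}}.
\end{equation}

\begin{rem}\label{variable}
The coefficients of $f$ and $\Rot$ in \eqref{bw} are forced by invariance. Indeed, a positive curl on an edge of color $k$ multiplies $K$ by $t^k$ if it lies on the left and by $1$ if it lies on the right, and either curl amounts to two positive half twists.

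The choice between $t$ and $t^{-1}$ is a convention. As a twisted unknot shows, the substitution $t=q^{-4}$ in \cite{B} requires a positive half twist to contribute $t^{k/4}$, and we have chosen $t$ accordingly. The state sum in the latest arXiv version of \cite{BW} is ours with $t^{-1}$ in place of $t$. In that variable, the left-hand side of the theorem reads $\Delta_{(G,c)}(q^{4})$.
\end{rem}

\subsection{The expansion of $K(D')$}
We take $D'$ to be $D$ seen from behind, that is, rotated in space through the angle $\pi$ about a vertical line in its plane. This is a diagram of the same framed graph. The rotation exchanges left with right and over with under, and it preserves the signs of double points and half twists. In particular $\delta$ is placed as \eqref{bw} requires, and
\begin{equation}\label{flip}
f(D')=f(D),\qquad \Rot(D')=-\Rot(D).
\end{equation}

\begin{prop}\label{K}
For $t=q^{-4}$ we have $\displaystyle K(D')=(-1)^{|V|}\,T(D)\prod_{v\in V}\{2c(v)\}$.
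\end{prop}

\begin{proof}
We name all corners by their positions in $D$, which exchanges the columns $\cW$ and $\cE$ of the last table. The over-strand in $D'$ has color $j$ at a positive double point and color $i$ at a negative one. So the weights at a double point are exactly those of \eqref{w}. A crossing of color $k$ on a circle has weight $q^{2k}$ on the left, $q^{-2k}$ on the right, and $-\{2k\}$ in the disk.

At an odd vertex $v$, the only crossing must choose the disk, which gives $-\{2c(v)\}$. At an even vertex $v$, one of the two crossings chooses the disk, and the other chooses a corner $X$ of $v$. For $X=\cW,\cE,\cS$ the total weights are respectively
\[
-q^{2i}\{2j\},\qquad -q^{-2j}\{2i\},\qquad -q^{-2i}\{2j\}-q^{2j}\{2i\}.
\]
By \eqref{w} and \eqref{identity}, each equals $-\{2c(v)\}\,w_v(X)$. Hence
\[
K(D')=(-1)^{|V|}\prod_{v\in V}\{2c(v)\}\cdot\sum_\kappa\prod_p w_p(\kappa(p)),
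\]
where $\kappa$ chooses a corner at every junction of $D$, one in each unmarked region of $D$ and none in the marked ones. Expanding each factor $w_p(\cS)$ by \eqref{one}, we get
\[
\sum_\kappa\prod_p w_p(\kappa(p))=\sum_\rho w(\rho)\,\nu(\rho),
\]
where $\nu(\rho)$ counts those $\kappa$ with $\kappa(p)\in\{\cS,\rho(p)\}$ for all $p$. Such a $\kappa$ picks a side of every gate except the one at $\delta$, so as to match these gates bijectively with the unmarked faces of $\widehat D_\rho$. It remains to show that $\nu(\rho)$ is $1$ if $D_\rho$ is a tree and $0$ otherwise.

Suppose that $D_\rho$ is a tree. It is then a spanning tree of $\widehat D_\rho$, so the remaining edges, which are the gates, are dual to a spanning tree of the dual graph. In this dual tree, the edge at $\delta$ joins the two marked faces. We must match the other edges with the other vertices, each edge with one of its ends. Removing unmarked leaves one at a time shows that there is exactly one way: every edge takes its end farther from $\delta$. So $\nu(\rho)=1$.

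Otherwise $D_\rho$ has a directed cycle $C$. Since $\delta$ is leftmost, its gate, the root and the marked faces lie outside $C$. Let $H$ be the part of $\widehat D_\rho$ on or inside $C$, and suppose that it has $r$ vertices and $h$ gates. By $(*)$, exactly one edge of $D_\rho$ enters each vertex of $H$. This edge lies in $H$: it belongs to $C$ if the vertex does, and it lies inside $C$ if the vertex does. So $H$ has $r+h$ edges, and by Euler's formula it has at least $h+1$ bounded faces. These are unmarked faces of $\widehat D_\rho$, and only the $h$ gates of $H$ can be matched with them. So $\nu(\rho)=0$.
\end{proof}

\begin{theo}[Bao]\label{main}
Let $G\subset S^3$ be a framed oriented trivalent graph with vertex set $V$, having no source or sink. If the coloring $c$ has positive multiplicities and all weights equal to one, then
\[
\Delta_{(G,c)}(q^{-4})=\frac{\prod_{v\text{ even}}\{2c(v)\}_q}{(q^2-q^{-2})^{|V|-1}}\,\underline{\Delta}(G,c).
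\]
\end{theo}

\begin{proof}
Put $A=q^{2\Rot(D)-f(D)-2m}\,T(D)/\{2m\}$. By \eqref{viro} and Proposition \ref{Z},
\[
\underline{\Delta}(G,c)=A\prod_{v\text{ odd}}\{2c(v)\}.
\]
For $t=q^{-4}$ we have $t^{1/2}-t^{-1/2}=-\{2\}$ and $1-t^{-m}=-q^{2m}\{2m\}$. So \eqref{bw}, \eqref{flip} and Proposition \ref{K} give
\[
\Delta_{(G,c)}(q^{-4})=\frac{A}{\{2\}^{|V|-1}}\prod_{v\in V}\{2c(v)\}.
\]
Comparing the two formulas proves the theorem.
\end{proof}

\end{document}
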